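\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WF}{WF}

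\title{A Morse complex for Axiom A flows without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meddane showed that, for an Axiom A flow with strong transversality, the de Rham cohomology is computed by a finite dimensional complex of generalized invariant currents. We prove this for every Axiom A flow without cycles, with a complex assembled from the local resonant states of the basic sets. For the gradient of a Morse function with respect to an arbitrary metric, we obtain one invariant current per critical point and integer incidence numbers. With cycles, a complex of this size need not exist: we construct flows whose nonwandering set consists of eight hyperbolic fixed points on closed $3$-manifolds with arbitrarily large first Betti number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

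Let $V$ be a smooth vector field on a closed manifold $M$ of dimension $n$, with flow $\varphi^t$. It satisfies Smale's Axiom A \cite{Smale} if its nonwandering set is hyperbolic and is the disjoint union of finitely many fixed points and of the closure of the closed orbits. The nonwandering set then splits into basic sets $K_1,\dots,K_N$. Gradient flows of Morse functions and Anosov flows are the two standard examples.

Two conditions on the orbits joining the basic sets are classical. \emph{Strong transversality} asks that all weak stable and weak unstable manifolds meet transversally. The \emph{absence of cycles} only asks that no chain of such orbits leads from a basic set back to itself. The first condition implies the second \cite{Smale} and is much more restrictive. A Morse gradient flow has no cycles whatever the metric, and there are open sets of flows without cycles in which transversality always fails, obtained by suspending the examples of \cite{Williams}.

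Under transversality, the topology of $M$ can be read on currents attached to the flow. For a gradient flow, the unstable manifolds of the critical points define currents and
\begin{equation}\label{eq:laudenbach}
\partial[W^u(p)]=\sum_q n(p,q)\,[W^u(q)],\qquad n(p,q)\in\Z,
\end{equation}
see \cite{Laudenbach,HL,Minervini}. Call a current \emph{generalized invariant} if it is killed by a power of the Lie derivative $\Lie_V$. Meddane \cite{Meddane} proved that, for every Axiom A flow with strong transversality, the generalized invariant currents in a suitable Hilbert space form a finite dimensional complex quasi-isomorphic to the de Rham complex. The purpose of this article is to remove the transversality assumption.

Forms and currents take values in a fixed flat complex vector bundle $E$; the case $E=\C$ is the one of \cite{Meddane}. If there are no cycles, we number the basic sets so that $W^u(K_j)\cap W^s(K_i)\neq\emptyset$ implies $i\le j$, and so that the repellers come last. The sets
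$$A_j=W^u(K_1)\cup\dots\cup W^u(K_j)$$
are then compact. Each basic set has a finite dimensional complex $R_j^\bullet$ of \emph{local resonant states at zero}, which are currents on $M\setminus A_{j-1}$.
\begin{itemize}
\item If $K_j$ is a fixed point $p$, then $R_j$ consists of the currents $[W^u(p)]\otimes e$, where $W^u(p)$ is co-oriented and $e$ is a flat section of $E$ over it.
\item Otherwise, $R_j$ is the space of Dyatlov and Guillarmou \cite{DG}. It consists of the generalized invariant currents supported in $W^u(K_j)$ whose wavefront set lies in the conormal bundle $E_u^*$ of the weak unstable manifolds.
\end{itemize}

\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
\begin{thm}\label{thm:main}
Let $V$ be an Axiom A vector field without cycles. There are a finite dimensional graded subspace $C^\bullet\subset\D'^{,\bullet}(M;E)$ and an integer $m\ge1$ with the following properties.
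\begin{enumerate}
\item $C$ is stable under $d$ and $\iota_V$, we have $\Lie_V^mC=0$, and the inclusion of $(C,d)$ in the de Rham complex of currents is a quasi-isomorphism.
\item Let $C_j$ be the set of elements of $C$ supported in $A_j$. Restriction to $M\setminus A_{j-1}$ gives an exact sequence
$$0\longrightarrow C_{j-1}\longrightarrow C_j\longrightarrow R_j\longrightarrow0.$$
In particular $\dim C^k=\sum_j\dim R_j^k$. Moreover, $H^k(R_j,d)$ is the homological Conley index of $K_j$ in degree $n-k$.
\item There are Hilbert spaces $\Omega^k(M;E)\subset\Hil_k\subset\D'^{,k}(M;E)$, with continuous injections, on which the flow acts as a strongly continuous group and such that
$$C^k=\Ker\big(\Lie_V^q|_{\Hil_k}\big)\quad\text{for every }q\ge m.$$
There are bounded projectors $\pi_0:\Hil_k\to C^k$ which commute with the flow and restrict to a quasi-isomorphism $\Omega^\bullet(M;E)\to C^\bullet$.
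\end{enumerate}
\end{thm}
\end{minipage}}
\medskip

Parts (1) and (3) contain the conclusion of Meddane's main theorem (Theorem 1 in the arXiv version of \cite{Meddane}). Part (2) says that $C$ is a Morse complex, in the sense that its generators are determined by the dynamics near the basic sets. The spaces $\Hil_k$ are not anisotropic Sobolev spaces. We neither use nor claim a meromorphic continuation of the global resolvent of $\Lie_V$, and $\pi_0$ is not obtained as a residue. The subspace $C$ depends on choices, but it is unique up to an isomorphism of filtered complexes (Remark \ref{rk:unique}).

\subsection{Earlier results}
Formula \eqref{eq:laudenbach} is due to Laudenbach \cite{Laudenbach} and to Harvey and Lawson \cite{HL} for metrics adapted to the Morse charts, and to Minervini \cite{Minervini} without that restriction. Dang and Rivi\`ere \cite{DR1,DR2} identified these currents with Pollicott--Ruelle resonant states. They also proved that the resonant states at zero compute the de Rham cohomology for Anosov flows and, under linearization hypotheses, for Morse--Smale flows. Meddane \cite{Meddane} treated Axiom A flows by constructing a global escape function in the sense of Faure and Sj\"ostrand \cite{FS}. Jin and Tao \cite{JT} showed that the resulting resonances are those of the basic sets. All these global results assume transversality.

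The theory of Dyatlov and Guillarmou \cite{DG} needs no such assumption, but it produces currents only near one basic set. On the topological side, the absence of cycles suffices for the Morse inequalities \cite{Conley,Franks} and for the existence of an abstract complex built on the Conley indices \cite{Franzosa}. What Theorem \ref{thm:main} adds is that the local resonant states extend to all of $M$, across arbitrary tangencies, compatibly with $d$, $\iota_V$ and the flow.

\subsection{Topological consequences}
For gradient flows, we obtain a version of \eqref{eq:laudenbach} which holds for every metric. The currents below act on ordinary differential forms.

\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
\begin{thm}\label{thm:gradient}
Assume that $V$ is Axiom A without cycles and that its basic sets are fixed points $p_1,\dots,p_N$. Orient the manifolds $W^u(p_j)$. There are currents $U_j$ of dimension $\dim W^u(p_j)$, supported in $A_j$ and equal to $[W^u(p_j)]$ outside $A_{j-1}$, such that
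$$\iota_VU_j=0,\qquad\Lie_VU_j=0,\qquad\partial U_j=\sum_{i<j}n_{ji}U_i,\quad n_{ji}\in\Z.$$
The homology of $\bigoplus_j\Z U_j$ is $H_\bullet(M;\Z)$.
\end{thm}
\end{minipage}}
\medskip

Theorem \ref{thm:main} implies the inequalities $\dim H^k(M;E)\le\sum_j\dim R_j^k$. With cycles, the basic sets give no bound at all on the Betti numbers.

\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
\begin{thm}\label{thm:cycles}
For every $g\ge1$, there is a smooth flow on a closed connected $3$-manifold $M$ with $b_1(M)\ge2g+1$ whose nonwandering set consists of eight hyperbolic fixed points.
\end{thm}
\end{minipage}}
\medskip

These flows satisfy Axiom A. For large $g$, no complex with one generator per fixed point computes the cohomology of $M$, so the remaining hypothesis of Theorems \ref{thm:main} and \ref{thm:gradient} cannot be dropped. We do not know whether part (1) of Theorem \ref{thm:main} alone, with no control on the size of $C$, survives in the presence of cycles.

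\subsection{Outline of the proof}
At a tangency, the stable and unstable conormal directions meet, and an escape function would have to be both positive and negative there. We therefore give up inverting $\Lie_V$, and show only that it is \emph{surjective} modulo a finite dimensional space when it acts on all currents. By duality, this is an estimate for smooth forms, with a loss of derivatives. We prove it by combining estimates along invariant manifolds, as in the smooth Liv\v{s}ic theory \cite{LMM}, with the idea, familiar from Sternberg's linearization theorem \cite{Sternberg}, that vanishing to high order beats exponential growth.

Surjectivity is enough because of Cartan's formula. Each $R_j$ has an extension compatible with $d$, for a cohomological reason. It has another one compatible with $\iota_V$, obtained with a cutoff function. Their difference lies in the range of $\Lie_V=d\iota_V+\iota_Vd$, so it is the sum of a $d$-closed term and an $\iota_V$-closed term. Correcting each extension by one of these terms makes them equal.

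\subsection{Organization of the article}
Section \ref{s:prelim} collects the dynamical facts that we use. Section \ref{s:estimate} states the estimate and derives a closed range property. Section \ref{s:local} studies a single basic set. Theorems \ref{thm:main} and \ref{thm:gradient} are proved in Section \ref{s:complex}. The dynamical proofs come last: the estimate in Section \ref{s:proof} and Theorem \ref{thm:cycles} in Section \ref{s:cycles}.

\section{Dynamical preliminaries}\label{s:prelim}

Until Section \ref{s:cycles}, $V$ is Axiom A without cycles. We fix metrics on $M$ and on all bundles. We write $L=\Lie_V$, $\iota=\iota_V$, $\Omega=\Omega^\bullet(M;E)$ and $\D'=\D'^{,\bullet}(M;E)$. Thus $\D'$ is the dual of $\Omega^\bullet(M;E^\vee)$, where $E^\vee=E^*\otimes o$ and $o$ is the orientation bundle.

\subsection{Filtrations}
The sublevel sets of a smooth Lyapunov function \cite{PS,Conley,Wilson69} give compact submanifolds with boundary
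$$\emptyset=M_0\subset M_1\subset\dots\subset M_N=M,\qquad M_{j-1}\subset\Int M_j,$$
such that $V$ points strictly inwards along $\partial M_j$ and $K_j$ is the maximal invariant subset of $W_j=M_j\setminus\Int M_{j-1}$. We have $\bigcap_t\varphi^t(M_j)=A_j$. Fix $\chi_j\in C^\infty(M)$ equal to $1$ near $M\setminus\Int M_{j-1}$ and to $0$ near $\varphi^1(M_{j-1})$.

Let $\Omega_j\subset\Omega$ and $D_j\subset\D'$ consist of the elements supported in $M_j$, and set $Q_j=D_j/D_{j-1}$. A class in $Q_j$ is determined by its restriction to $M\setminus M_{j-1}$. The space $D_j$ is the dual of the Fr\'echet space $\Omega^\bullet(M_j;E^\vee)$ of forms smooth up to the boundary, and $Q_j$ is the dual of its closed subspace
$$\Ecal_j=\{\psi\in\Omega^\bullet(M_j;E^\vee):\ \psi=0\text{ on }M_{j-1}\}.$$

If $u$ is a generalized invariant current on an invariant open set, then
\begin{equation}\label{eq:polynomial}
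e^{tL}u=\sum_i\frac{t^i}{i!}L^iu
\end{equation}
is a polynomial in $t$. Hence the support of $u$ is invariant. In particular, \emph{if $u$ is supported in $M_j$, then it is supported in $A_j$}. It follows that $r\mapsto\chi_jr$ induces an injection $R_j\to Q_j$, which commutes with $d$ and $\iota$. We regard it as an inclusion.

\subsection{Stable and unstable manifolds}
We use the following standard facts, see \cite{FH,Dyatlov}. They concern one basic set $K=K_j$ at a time.
\begin{enumerate}
\item[(H1)] For small $\eps$, the local strong unstable manifolds $W^u_\eps(x)$, $x\in K$, are smooth closed discs, which depend continuously on $x$ in every $C^r$ topology. Along them, $\|D\varphi^{-t}\|\le Ce^{-\lambda t}$ for $t\ge0$, with $\lambda>0$. The symmetric statement holds for $W^s_\eps(x)$.
\item[(H2)] The set $\Gamma=W^u(K)\cap W_j$ is compact and backward invariant, and $\varphi^{-t}(\Gamma)\subset\bigcup_{x\in K}W^u_\eps(x)$ for large $t$. The weak unstable manifolds through points of $\Gamma$ therefore have uniformly bounded local geometry. Their tangent spaces $E_{uo}(x)$ are continuous on $\Gamma$, and $\|D\varphi^{-t}|_{E_{uo}(x)}\|\le C$ for $x\in\Gamma$ and $t\ge0$.
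\item[(H3)] For every neighborhood $U$ of $K$, there is $t_U$ such that every orbit segment contained in $W_j$ lies in $U$, except during its first and last $t_U$ units of time.
\item[(H4)] If $K$ is a repeller, then $W^u(K)$ is open. Otherwise $W^u(K)$ has measure zero \cite[Theorem 5.6]{BR}. The symmetric statement holds for $W^s(K)$.
\end{enumerate}

\section{An estimate for the Lie derivative}\label{s:estimate}

A \emph{lift} of $V$ to a vector bundle $F\to M$ is a first order differential operator $\bL$ on $F$ such that $\bL(f\sigma)=(Vf)\sigma+f\bL\sigma$ for all functions $f$. The Lie derivative is an example. We denote by $J^r\sigma(x)$ the $r$-jet of a section $\sigma$ at $x$. The next statement is proved in Section \ref{s:proof}.

\begin{prop}\label{prop:estimate}
For every lift $(F,\bL)$ and all $j,k$, there are an integer $r$, a constant $C$ and a finite set $P\subset M_j$ such that, for all $\sigma\in C^\infty(M_j;F)$,
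\begin{equation}\label{eq:estimate}
\|\sigma\|_{C^k(M_j)}\le C\|\bL\sigma\|_{C^r(M_j)}+C\sum_{x\in P}|J^r\sigma(x)|.
\end{equation}
\end{prop}

\begin{corollary}[Closed range]\label{cor:closed}
The kernel $\Ncal$ of $\bL$ on $C^\infty(M_j;F)$ is finite dimensional, and for large $k$ it contains every solution of class $C^k$ of $\bL\sigma=0$. If $\Ecal\subset C^\infty(M_j;F)$ is closed and stable under $\bL$, then $\bL\Ecal$ is closed, and the range of the transpose of $\bL:\Ecal\to\Ecal$ is the annihilator of $\Ncal\cap\Ecal$.
\end{corollary}

\begin{proof}
By density, \eqref{eq:estimate} with $k=0$ holds for sections of class $C^{r+1}$. So the kernel of $\bL$ on $C^k$ is finite dimensional for $k>r$. These kernels decrease with $k$, hence they equal $\Ncal$ for large $k$.

Fix such a $k$, with the corresponding $r$ and $P$. Let $X$ be the $L^2$-orthogonal complement of $\Ncal$ in $C^\infty(M_j;F)$. Let $X_0\subset X$ be the finite codimensional subspace of sections whose $r$-jets vanish on $P$. Denote by $G$ and $G_0$ the closures in $C^k\times C^r$ of the graphs of $\bL$ over $X$ and $X_0$. Then $G_0$ has finite codimension in $G$. The second projection is bounded below on $G_0$ by \eqref{eq:estimate}, so it maps $G$ onto a closed subspace. It is injective on $G$: if $(\sigma,0)\in G$, then $\sigma$ both belongs to $\Ncal$ and is orthogonal to it. By the open mapping theorem,
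$$\|\sigma\|_{C^k}\le C\|\bL\sigma\|_{C^r}\quad\text{for all }\sigma\in X.$$
As this holds for all large $k$, the operator $\bL$ is an isomorphism from $C^\infty(M_j;F)/\Ncal$ onto a closed subspace. Since $\Ecal+\Ncal$ is closed, so is $\bL\Ecal$. The last assertion follows from the open mapping and Hahn--Banach theorems.
\end{proof}

\section{Local resonant states}\label{s:local}

\begin{prop}\label{prop:local}
The space $R_j$ is finite dimensional, and
$$H^k(R_j,d)\simeq H_{n-k}(M_j,M_{j-1};E\otimes o).$$
The complex $(Q_j/R_j,d)$ is acyclic, and $L$ is surjective on $Q_j/R_j$.
\end{prop}

The group on the right is the Conley index in Theorem \ref{thm:main}. The cohomological part of the proof adapts the argument of \cite{DR2,Meddane} to manifolds with boundary.

\subsection{Regularization}
Let $B$ be obtained from the Hodge homotopy $d^*\Delta^{-1}$ by cutting off its kernel outside a small neighborhood of the diagonal. It is a pseudodifferential operator, and
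\begin{equation}\label{eq:B}
\mathrm{Id}=S+dB+Bd,
\end{equation}
where $S$ is smoothing and commutes with $d$. The operators $B$ and $S$ enlarge supports as little as we wish. Since $e^{-L}$ moves supports by $\varphi^1$, we may assume that $Se^{-L}$ maps $D_j$ into $\Omega_c(\Int M_j)$. This map is homotopic to the identity through $Be^{-L}+\int_0^1\iota e^{-tL}dt$, which preserves each of the spaces $\Omega_c(\Int M_j)\subset\Omega_j\subset D_j$. These inclusions are therefore quasi-isomorphisms. By the five lemma and Poincar\'e duality,
\begin{equation}\label{eq:derham}
H^k(\Omega_j/\Omega_{j-1})\simeq H^k(Q_j)\simeq H_{n-k}(M_j,M_{j-1};E\otimes o).
\end{equation}
The first isomorphism is induced by inclusion, and the second by integration over smooth chains.

It is enough to prove that $R_j$ is finite dimensional and that:
\begin{enumerate}
\item[(a)] the inclusion $R_j\to Q_j$ is a quasi-isomorphism;
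\item[(b)] if $\psi\in\Ecal_j$ satisfies $L\psi=0$ and is annihilated by $R_j$, then $\psi=0$.
\end{enumerate}
Indeed, Corollary \ref{cor:closed} identifies $Q_j/LQ_j$ with the dual of the finite dimensional space $\Ker L|_{\Ecal_j}$. So (b) means that $Q_j=LQ_j+R_j$.

\subsection{Fixed points}
Let $K_j=\{p\}$. Up to homotopy, $M_j$ is obtained from $M_{j-1}$ by attaching the disc $W^u(p)\cap W_j$, see \cite{Conley,Milnor}. Thus (a) follows from \eqref{eq:derham}.

A form $\psi$ as in (b) vanishes outside $W^s(p)$, because every other orbit of $M_j$ enters $M_{j-1}$. If $p$ is not a sink, then $\psi=0$ by (H4). If $p$ is a sink, let $t\to+\infty$ in $\psi=e^{tL}\psi$. This shows that, on $W^s(p)\cap M_j$, the form $\psi$ is a flat section of degree $0$. It vanishes at $p$ because it is annihilated by $R_j$. This proves (b).

\subsection{Other basic sets}
Put $\Ucal=\Int\varphi^{-1}(M_j)\setminus\varphi^1(M_{j-1})$ and $\chi=\chi_j$. The field $V$ has no zero on $\overline\Ucal$ and its trapped set there is $K_j$. It is transverse to $\partial\Ucal$, so the convexity assumption of \cite{DG} holds vacuously. Let $\Gamma_+=W^u(K_j)\cap\Ucal$ and $\Gamma_-=W^s(K_j)\cap\Ucal$. By \cite[Theorems 1 and 2]{DG}, the family
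$$\bR(z)=\int_0^{+\infty}e^{-tz}e^{-tL}\,dt:\ \Omega_c(\Ucal)\longrightarrow\D'(\Ucal)$$
continues meromorphically to $\C$, and its residue $\Pi$ at $0$ has the following properties.
\begin{itemize}
\item $\Pi$ has finite rank, its kernel is supported in $\Gamma_+\times\Gamma_-$, and $\WF'(\Pi)\subset E_u^*\times E_s^*$. So $\Pi$ extends to compactly supported currents with wavefront set in $E_u^*$.
\item $\Pi^2=\Pi$, and $\Ran\Pi$ is the space of generalized invariant currents on $\Ucal$ with support in $\Gamma_+$ and wavefront set in $E_u^*$.\footnote{In \cite{DG} this is stated for one specific power of $L$. If $L^qu=0$, apply it to $(u,Lu,\dots,L^{q-1}u)$, which is killed by the lift $L-\nu$ with $\nu(u_1,\dots,u_q)=(u_2,\dots,u_q,0)$. The resolvent of this lift is $\sum_i\nu^i(-\partial_z)^i\bR(z)/i!$, whose residue is $\Pi$ on each component.}
\end{itemize}
Such a current extends uniquely along the flow to an element of $R_j$, by \eqref{eq:polynomial}. Hence $R_j=\Ran\Pi$ is finite dimensional, and $\Pi(\chi r)=r$ for $r\in R_j$. Note that $\Pi$ commutes with $d$, by analytic continuation, and that it kills currents supported in $M_{j-1}$.

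For $f\in\Omega_j$, consider the class of $\chi\bR(z)(\chi f)$ in $Q_j$. For $\operatorname{Re}z\gg1$, it is the class of $(L+z)^{-1}f\in D_j$. By analytic continuation, this family of maps $\Omega_j\to Q_j$ vanishes on $\Omega_{j-1}$, commutes with $d$, and is a right inverse of $L+z$. If $H$ is the constant term of its Laurent expansion at $0$, we get in $Q_j$
\begin{equation}\label{eq:homotopy}
f-\Pi(\chi f)=LHf=d(\iota Hf)+\iota H(df).
\end{equation}
The first equality shows that a form $\psi$ as in (b) is annihilated by every $f\in\Omega_j$. This proves (b).

By \eqref{eq:homotopy} and \eqref{eq:derham}, the composition
$$H(\Omega_j/\Omega_{j-1})\xrightarrow{\ \Pi\chi\ }H(R_j)\longrightarrow H(Q_j)$$
is an isomorphism. To prove (a), it remains to see that the first arrow is onto. Let $r\in R_j$ be closed. The current $\chi r$ is compactly supported in $\Ucal\cap\Int M_j$, and $d(\chi r)$ is supported in $\Int M_{j-1}$. Take the kernel of $B$ close enough to the diagonal. Then $f=S(\chi r)$ lies in $\Omega_j\cap\Omega_c(\Ucal)$, both $df$ and $Bd(\chi r)$ are supported in $M_{j-1}$, and $B(\chi r)$ is compactly supported in $\Ucal$. As $B$ does not increase wavefront sets, we can apply $\Pi$ to \eqref{eq:B} evaluated at $\chi r$. This gives $r=\Pi(\chi f)+d\,\Pi B(\chi r)$ and ends the proof of Proposition \ref{prop:local}.\qed

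\section{Construction of the Morse complex}\label{s:complex}

\subsection{A lifting lemma}
By a \emph{module} we mean a graded vector space with operators $d$ and $\iota$ of degrees $1$ and $-1$ such that $d^2=\iota^2=0$. We put $L=d\iota+\iota d$. For a homogeneous linear map $y$ between modules, the graded commutators satisfy
\begin{equation}\label{eq:cartan}
[d,[d,y]]=[\iota,[\iota,y]]=0,\qquad[d,[\iota,y]]+[\iota,[d,y]]=[L,y].
\end{equation}

\begin{lemma}\label{lem:sylvester}
If $L$ is nilpotent on $R$ and surjective on $X$, then $[L,\cdot\,]$ is surjective on $\Hom(R,X)$.
\end{lemma}

\begin{proof}
Let $G$ be a linear right inverse of $L$ on $X$, of degree $0$. Given $f$, the finite sum $y=\sum_{i\ge0}G^{i+1}fL^i$ satisfies $Ly-yL=f$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $0\to X\to Y\to R\to0$ be an exact sequence of modules. Assume that $(X,d)$ is acyclic, that $L$ is surjective on $X$, and that $L$ is nilpotent on $R$. Let $T\subset Y$ be a submodule with $T\cap X=0$, which we also regard as a submodule of $R$. Suppose that some linear section $s_2:R\to Y$ of degree $0$ commutes with $\iota$ and is the identity on $T$. Then there is a section which commutes with both $d$ and $\iota$ and is the identity on $T$.
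\end{lemma}

\begin{proof}
An acyclic subcomplex of a complex of vector spaces is a direct summand. Applying this to $X\subset Y/T$ gives a retraction $Y\to X$ which commutes with $d$ and vanishes on $T$. Its kernel is the range of a section $s_1$ which commutes with $d$ and is the identity on $T$. By Lemma \ref{lem:sylvester}, $s_1-s_2=[L,y]$ for some $y\in\Hom(R/T,X)$ of degree $0$. By \eqref{eq:cartan},
\begin{equation}\label{eq:correction}
s:=s_1-[d,[\iota,y]]=s_2+[\iota,[d,y]].
\end{equation}
The first expression commutes with $d$ and the second with $\iota$. The correction terms take values in $X$ and vanish on $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, parts (1) and (2)}
We construct submodules $C_j\subset D_j$, starting from $C_0=0$, such that $C_j\cap D_{j-1}=C_{j-1}$ and the image of $C_j$ in $Q_j$ is $R_j$. Suppose this is done up to some index $j$. Then $C_j$ is finite dimensional and $L$ is nilpotent on it. Moreover, the exact sequences
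$$0\longrightarrow D_{i-1}/C_{i-1}\longrightarrow D_i/C_i\longrightarrow Q_i/R_i\longrightarrow0,\qquad i\le j,$$
and Proposition \ref{prop:local} show that
\begin{equation}\label{eq:induction}
D_j/C_j\text{ is acyclic and }L\text{ is surjective on it.}
\end{equation}

Let $K_{\ell+1},\dots,K_N$ be the repellers. For $j\le\ell$, apply Lemma \ref{lem:lift} with $X=D_{j-1}/C_{j-1}$, with $Y$ the preimage of $R_j$ in $D_j/C_{j-1}$, and with $T=0$. The section $s_2(r)=\chi_jr$ commutes with $\iota$. We define $C_j$ as the preimage in $D_j$ of the range of the resulting section.

We treat all the repellers in a single last step. For part (3), we arrange that $C$ contains the space $T$ of all \emph{smooth} generalized invariant forms. The set $M\setminus A_\ell$ is the disjoint union of the open sets $W^u(K_j)$, $j>\ell$. So $R=\bigoplus_{j>\ell}R_j$ is a space of currents on $M\setminus A_\ell$, and multiplication by $\chi=\chi_{\ell+1}$ embeds it in $\D'/D_\ell$. Let $X=D_\ell/C_\ell$ and let $Y$ be the preimage of $R$ in $\D'/C_\ell$.

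Restriction to $M\setminus A_\ell$ maps $T$ into $R$. This is clear from the definition of $R_j$ if $K_j$ is not a point. If $K_j$ is a source and $f\in T$, then $e^{-tL}f$ converges on $W^u(K_j)$, as $t\to+\infty$, to a flat section of degree $0$. By \eqref{eq:polynomial}, $f$ equals this section there. Next, $T\cap D_\ell=0$, because $A_\ell$ has measure zero by (H4). So $T$ is a submodule of $Y$ meeting $X$ trivially.

Let $\theta$ be the scalar current $V^\flat/|V|^2$ of degree $1$. The zeros of $V$ are nondegenerate, so $\theta$ is integrable if $n\ge2$; if $n=1$ we take a principal value. In both cases $\iota\theta=1$. Choose a linear map $h:R\to D_\ell$ of degree $1$ with $h(f)=\theta\wedge(1-\chi)f$ for $f\in T$. Then
$$s_2(r)=\chi r+\iota h(r)+h(\iota r)$$
defines a section which commutes with $\iota$, and $s_2(f)=\chi f+(1-\chi)f=f$ on $T$. Lemma \ref{lem:lift} gives a section $s$. For $j>\ell$, let $C_j$ be the preimage in $\D'$ of $s(R_{\ell+1}\oplus\dots\oplus R_j)$. Its elements are supported in $M_\ell\cup A_j\subset M_j$, and it has the required properties.

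Put $C=C_N$. By construction $T\subset C$. Part (1) follows from \eqref{eq:induction} with $j=N$. We have $C_j=C\cap D_j$, which is the set of elements of $C$ supported in $A_j$. If $u\in C_j$ has image $r\in R_j$, then $u-r$ is a generalized invariant current on $M\setminus A_{j-1}$ supported in $M_{j-1}$, hence zero. Together with Proposition \ref{prop:local}, this proves part (2).\qed

\subsection{Proof of Theorem \ref{thm:main}, part (3)}
We first construct the projector on smooth forms. Let $T^\perp$ be the annihilator of $T$ in the topological dual of $\Omega$. The transpose of $L$ is surjective on $T^\perp$. Indeed, given $v\in T^\perp$, the rule $Lf+f'\mapsto v(f)$, for $f\in\Omega$ and $f'\in T$, defines a functional on $L\Omega+T$, since $Lf\in T$ implies $f\in T$. This subspace is closed by Corollary \ref{cor:closed}, so the functional is continuous by the open mapping theorem. Any continuous extension $u$ of it satisfies $u\in T^\perp$ and $u\circ L=v$.

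By part (1) and Poincar\'e duality, $\Omega^\bullet(M;E^\vee)\to C^*$ is a surjective quasi-isomorphism, so it has a section which is a chain map. Its transpose is a continuous chain map $p:\D'\to C$ equal to the identity on $C$. The restriction $p:\Omega\to C$ is a quasi-isomorphism. The operator $[\iota,p]$ vanishes on $T$, so it belongs to $C\otimes T^\perp=\Hom(C^*,T^\perp)$. By Lemma \ref{lem:sylvester}, $[\iota,p]=[L,y]$ with $y\in C\otimes T^\perp$ of degree $-1$. Set
$$\pi_0=p-[d,y]:\Omega\longrightarrow C.$$
This chain map is homotopic to $p$ and is the identity on $T$. By \eqref{eq:cartan} we have $[L,\pi_0]=[L,p]-[d,[\iota,p]]=0$, so it commutes with the flow.

Choose $a$ so large that $\pi_0$ extends to the Sobolev space $H^a$, and that every solution $f\in H^a$ of $L^{m+1}f=0$ is smooth. The latter is possible by Corollary \ref{cor:closed}, because $(f,Lf,\dots,L^mf)$ is killed by the lift
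$$(f_0,\dots,f_m)\longmapsto(Lf_0-f_1,\dots,Lf_{m-1}-f_m,Lf_m).$$
Then every generalized invariant $f\in H^a$ lies in $T$. To see this, let $q$ be minimal with $L^qf=0$. All the currents $L^if$ lie in $H^a$, by \eqref{eq:polynomial}. If $q>m$, then $L^{q-m-1}f$ is smooth, so it lies in $T\subset C$ and is killed by $L^m$. This contradicts the minimality of $q$. Hence $q\le m$ and $f$ is smooth.

Let $\Hil=H^a+C$, with its Hilbert norm as a quotient of $H^a\oplus C$. The flow acts on it as a strongly continuous group. If $q\ge m$ and $L^q(f+c)=0$ with $f\in H^a$ and $c\in C$, then $L^qf=0$, so $f\in T\subset C$. Thus $\Ker L^q|_\Hil=C$. Finally $H^a\cap C=T$, so $\pi_0$ extends to $\Hil$ by the identity on $C$.\qed

\subsection{Proof of Theorem \ref{thm:gradient}}
Take $E=o$, so that currents act on ordinary forms. We use $\partial$ and the transpose of $\iota_V$ as the two module operations; they differ from $d$ and $\iota_V$ by signs depending on the degree.

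We first define by induction a differential $\partial$ on $\bigoplus_{i\le j}\Z p_i$ and a quasi-isomorphism $s_1$ from this complex to the complex of smooth integral chains of $M_j$. Let $e_j$ be a smooth triangulation of the oriented disc $W^u(p_j)\cap W_j$. It is a basis of $H_\bullet(M_j,M_{j-1};\Z)$. By the induction hypothesis, $\partial e_j=s_1(c_j)+\partial b_j$, where $c_j\in\bigoplus_{i<j}\Z p_i$ is a cycle and $b_j$ is a chain in $M_{j-1}$. If $p_j$ is a sink, we take $c_j=b_j=0$. Put $\partial p_j=c_j$ and $s_1(p_j)=e_j-b_j$. The five lemma completes the induction.

Regard $R=\bigoplus_j\C p_j$ as a module with this differential and with $\iota=0$, so that $L=0$ on $R$. The map $s_1:R\to\D'$ commutes with $\partial$, and $s_2(p_j)=\chi_j[W^u(p_j)]$ commutes with $\iota$. The difference $(s_1-s_2)(p_j)$ lies in $D_{j-1}$, and it is zero or has positive dimension.

A smooth invariant form of positive degree on $M_{j-1}$ vanishes on the basins of the sinks, which are dense by (H4). By Corollary \ref{cor:closed}, $L$ is therefore surjective on the currents of positive dimension in $D_{j-1}$. So $s_1-s_2=[L,y]$ with $y(p_j)\in D_{j-1}$. Formula \eqref{eq:correction} gives a map $s$ commuting with $\partial$ and $\iota$, and we put $U_j=s(p_j)$.

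The three identities of the theorem follow. The current $U_j$ is invariant, is supported in $M_j$, and equals $[W^u(p_j)]$ outside $M_{j-1}$. Hence it is supported in $A_j$ and equals $[W^u(p_j)]$ outside $A_{j-1}$. In particular the $U_j$ are linearly independent, so $\bigoplus_j\Z U_j\simeq\bigoplus_j\Z p_j$ as complexes.\qed

\begin{remark}\label{rk:unique}
Let $C$ and $\widetilde C$ both satisfy parts (1) and (2) of Theorem \ref{thm:main}. Since $D_j/(D_{j-1}+C_j)=Q_j/R_j$ is acyclic, $D_{j-1}+C_j$ is a direct summand of the complex $D_j$. By induction, there is a chain retraction $\D'\to C$ which maps each $D_j$ to $C_j$. Its restriction to $\widetilde C$ induces the identity on each $R_j$, so it is an isomorphism of filtered complexes.
\end{remark}

\begin{remark}
One cannot always take $m=1$ in part (1), even for Anosov flows and whatever currents are used. Consider the suspension of the automorphism $A=\left(\begin{smallmatrix}A_0&I\\0&A_0\end{smallmatrix}\right)$ of $\mathbb T^4$, where $A_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. On constant $2$-forms, $A^*$ has a nontrivial Jordan block with eigenvalue $1$. Take $\eta\neq0$ in $\Ker(A^*-1)\cap\Ran(A^*-1)$. On the suspension, $\eta$ is closed and not exact, while $dt\wedge\eta=d\psi$ is exact by the Wang sequence. A closed invariant current $u$ of degree $3$ satisfies $\int u\wedge\eta=\int u\wedge\iota d\psi=\int u\wedge L\psi=0$. So some class of degree $3$ has no invariant representative.
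\end{remark}

\section{Proof of Proposition \ref{prop:estimate}}\label{s:proof}

We argue by induction on $j$, and write $K=K_j$ and $\|\cdot\|_r=\|\cdot\|_{C^r(M_j)}$. For a lift $\bL$, the value $(e^{t\bL}\sigma)(x)$ is the image of $\sigma(\varphi^tx)$ by a linear map of norm at most $Ce^{b|t|}$, for some $b\ge0$. We also have
\begin{equation}\label{eq:duhamel}
\sigma=e^{t\bL}\sigma-\int_0^te^{t'\bL}\bL\sigma\,dt'.
\end{equation}

Say that $Z\subset M_j$ is \emph{controlled} if, for every lift $(F,\bL)$, there are $r$, $C$ and a finite set $P\subset M_j$ such that $\sup_Z|\sigma|$ is bounded by the right-hand side of \eqref{eq:estimate} for all smooth $\sigma$.

The bundle automorphisms $e^{t\bL}$ act on $k$-jets, which gives a lift $\bL_k$ to the jet bundle with $\bL_kJ^k\sigma=J^k\bL\sigma$. So on a controlled set, $\sup_Z|J^k\sigma|$ obeys a bound of the same form for every $k$. It is therefore enough to prove that $M_j$ is controlled.

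Finite sets are controlled, and so is $M_{j-1}$, by induction. Finite unions of controlled sets are controlled. By \eqref{eq:duhamel}, so is the set of points joined to a controlled set by orbit segments in $M_j$ of bounded duration.

\subsection{Control of the unstable set}
Fix a small $\eps>0$.

\begin{lemma}\label{lem:leaf}
Let $\Lambda\subset K$ be compact and invariant. Suppose that for every $\delta>0$ there is a controlled set $Z$ such that, for all $x\in\Lambda$, each point of $W^u_\eps(x)$ is within distance $\delta$ of $Z\cap W^u_{2\eps}(x)$ along the disc $W^u_{2\eps}(x)$. Then $\bigcup_{x\in\Lambda}W^u_\eps(x)$ is controlled. The same holds for stable manifolds.
\end{lemma}

\begin{proof}
Let $|\sigma|_{r,\eps}$ be the supremum over $x\in\Lambda$ of the $C^r$ norm of $\sigma|_{W^u_\eps(x)}$, defined with covariant derivatives. Fix $r\ge1$ with $r\lambda>b$. For large $t$, we have $\varphi^{-t}(W^u_{2\eps}(x))\subset W^u_\eps(\varphi^{-t}x)$. Differentiate \eqref{eq:duhamel}, at time $-t$, up to $r$ times along these discs. In the derivatives of $e^{-t\bL}\sigma$, the only term involving $r$ derivatives of $\sigma$ carries $r$ factors $D\varphi^{-t}$. By (H1),
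$$|\sigma|_{r,2\eps}\le C_re^{(b-r\lambda)t}|\sigma|_{r,\eps}+C_{r,t}\big(|\sigma|_{r-1,\eps}+\|\bL\sigma\|_r\big).$$
Fix $t$ so that the first coefficient is less than $1/2$. The interpolation inequality $|\sigma|_{r-1,\eps}\le\eta|\sigma|_{r,\eps}+C_\eta|\sigma|_{0,\eps}$ holds for every $\eta>0$, uniformly on our compact family of discs. It gives
$$|\sigma|_{r,2\eps}\le C\big(|\sigma|_{0,\eps}+\|\bL\sigma\|_r\big).$$
On the other hand, $|\sigma|_{0,\eps}\le\sup_Z|\sigma|+C\delta|\sigma|_{1,2\eps}$, with $C$ independent of $\delta$. For small $\delta$ we obtain $|\sigma|_{0,\eps}\le2\sup_Z|\sigma|+C\|\bL\sigma\|_r$. For stable manifolds, use \eqref{eq:duhamel} at time $t$ instead.
\end{proof}

\begin{lemma}\label{lem:unstable}
The set $W^u(K)$ is controlled.
\end{lemma}

\begin{proof}
Let $\gamma\subset K$ be a closed orbit or a fixed point. Then $\bigcup_{x\in\gamma}W^s_\eps(x)$ is controlled, by Lemma \ref{lem:leaf}. For a fixed point, take for $Z$ a finite net. For a closed orbit, fix $x_0\in\gamma$. The flow maps every disc $W^s_{2\eps}(x)$, $x\in\gamma$, into $W^s_\eps(x_0)$ within a time $t_0$ independent of $x$. Take for $Z$ the set of points of $M_j$ which reach a sufficiently fine finite net of $W^s_\eps(x_0)$ within time $t_0$.

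We now check the hypothesis of Lemma \ref{lem:leaf} for $\Lambda=K$. Fix $\delta>0$. The set of pairs $(x,y)$ with $x\in K$ and $y\in W^u_\eps(x)$ is compact, so it is enough to find a set $Z$ which works near a given pair.
\begin{itemize}
\item If $y\notin K$, the forward orbit of $y$ enters $\Int M_{j-1}$, since otherwise the whole orbit would lie in $W_j$. So a neighborhood of $y$ is controlled.
\item If $y\in K$, the disc $W^u_{2\eps}(x)$ is transverse at $y$ to the local weak stable manifold of $y$. Periodic or fixed points are dense in $K$. So the disc meets the local weak stable manifold of such a point transversally, at distance less than $\delta$ from $y$. This persists for nearby pairs, and that manifold is controlled by the first paragraph.
\end{itemize}
Hence $\bigcup_{x\in K}W^u_\eps(x)$ is controlled. By (H2), so is $W^u(K)\subset\Gamma\cup M_{j-1}$.
\end{proof}

\subsection{Orbits passing near a basic set}
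The following form of exponential shadowing is classical; we include a proof.

\begin{lemma}\label{lem:track}
There are $C,\mu>0$ with the following property. If $\varphi^ty\in W_j$ for $0\le t\le t_1$, there is $x\in W^u(K)$ such that
$$\dist(\varphi^tx,\varphi^ty)\le Ce^{-\mu t}\quad\text{for }0\le t\le t_1+2.$$
\end{lemma}

\begin{proof}
Choose $\tau>0$ so that the map induced by $D\varphi^\tau$ on $TM/E_{uo}$ has norm at most $1/8$ over $K$. By (H2), its norm is at most $1/4$ at points of $\Gamma$ near $K$. Taylor's formula then gives $\eta,C>0$ such that the following holds. If $x\in\Gamma$, $\dist(x,K)\le\eta$ and $\dist(x,y)\le\eta$, there is a point $x'$ with
$$\dist(x',\varphi^\tau y)\le\tfrac12\dist(x,y),$$
which is joined to $\varphi^\tau x$ by a path of length at most $C\dist(x,y)$ in a weak unstable manifold. For small $\eta$, this path lies in $\Gamma$.

Bounded intervals of time only affect the constant in the lemma. By (H3), we may thus assume that $\dist(\varphi^ty,K)\le\eta/2$ for $0\le t\le q\tau$, and prove the bound on that interval. Start from a point $x_0\in K$ nearest to $y$ and iterate the step above. We get $x_0,\dots,x_q\in\Gamma$ with $\dist(x_i,\varphi^{i\tau}y)\le2^{-i-1}\eta$, and weak unstable paths in $\Gamma$ of length at most $C2^{-i}$ from $\varphi^\tau x_i$ to $x_{i+1}$. By (H2), the backward flow multiplies their lengths by a bounded factor. So $x=\varphi^{-q\tau}x_q$ satisfies
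$$\dist(\varphi^{i\tau}x,x_i)\le C\sum_{i'\ge i}2^{-i'}\le2C\,2^{-i}.$$
The lemma follows with $\mu=\tau^{-1}\log2$.
\end{proof}

\subsection{End of the proof}
Fix a lift and an integer $r$ with $(r+1)\mu>b$. Put
$$\mathcal A=\|\bL\sigma\|_{r+1}+\sup_{W^u(K)}|J^r\sigma|+\|\sigma\|_{C^{r+1}(M_{j-1})}.$$
By Lemma \ref{lem:unstable} and the induction hypothesis, it suffices to prove that $|\sigma(y)|\le C\mathcal A$ for all $y\in W_j$.

Write $y_i=\varphi^iy$. Let $q$ be the first integer with $y_q\in\varphi^1(M_{j-1})$; if there is none, let $q$ be arbitrary. Lemma \ref{lem:track} gives an orbit $x_i=\varphi^ix$ in $W^u(K)$ with $\dist(x_i,y_i)\le Ce^{-\mu i}$ for $0\le i\le q$. Choose smooth sections $\sigma_i$ with the same $r$-jet as $\sigma$ at $x_i$ and with $\|\sigma_i\|_{r+1}\le C\mathcal A$, and set $w_i=\sigma-\sigma_i$. The section
$$h_i=w_i-e^{\bL}w_{i+1}=-\int_0^1e^{t\bL}\bL\sigma\,dt-\sigma_i+e^{\bL}\sigma_{i+1}$$
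has vanishing $r$-jet at $x_i$, by the first expression. It satisfies $\|h_i\|_{r+1}\le C\mathcal A$, by the second. As $W^u(K)$ is at positive distance from $\partial M_j$, Taylor's formula yields $|h_i(y_i)|\le C\mathcal Ae^{-(r+1)\mu i}$. From $w_0=\sum_{i<q}e^{i\bL}h_i+e^{q\bL}w_q$ we deduce
\begin{equation}\label{eq:telescope}
|\sigma(y)|\le C\mathcal A\sum_{i\ge0}e^{(b-(r+1)\mu)i}+Ce^{bq}|w_q(y_q)|.
\end{equation}

Suppose first that $y_q\in\varphi^1(M_{j-1})$. This set is at positive distance from $\partial M_{j-1}$, and $\|w_q\|_{C^{r+1}(M_{j-1})}\le C\mathcal A$. Hence $|w_q(y_q)|\le C\mathcal A\dist(x_q,y_q)^{r+1}$: this is Taylor's formula if the distance is small, and it is trivial otherwise. The last term of \eqref{eq:telescope} is then at most $C\mathcal A$.

If the orbit of $y$ never reaches $M_{j-1}$, that term is at most $C(\|\sigma\|_{r+1}+\mathcal A)e^{(b-(r+1)\mu)q}$, and we let $q\to+\infty$. In both cases $|\sigma(y)|\le C\mathcal A$.\qed

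\section{Flows with cycles: proof of Theorem \ref{thm:cycles}}\label{s:cycles}

We start from the suspension of a gradient diffeomorphism of a surface, and destroy all its saddle orbits at once with two plugs. The mirror symmetry of the plugs is borrowed from Wilson \cite{Wilson66}. All gluings are made along hypersurfaces transverse to the flow, using flow collars, so that the resulting vector fields are smooth.

\subsection{The surface}
Let $\Sigma$ be the closed oriented surface of genus $g$. Take a Morse gradient flow on $\Sigma$ with one source $a$, one sink $b$ and no saddle connection. Let $G^u$ be the union of $b$ and of the unstable manifolds of the saddles. Let $G^s$ be the union of $a$ and of their stable manifolds. These compact graphs meet only at the saddles.

Choose an open disc $O$ with smooth boundary which contains all the saddles, and a slightly larger closed disc $O'$ which avoids $a$ and $b$. Choose compact neighborhoods $N^u$ of $G^u$ and $N^s$ of $G^s$ so thin that $N^u\cap N^s\subset O$ and that neither contains $O$. Let $\Delta_a$ and $\Delta_b$ be small disjoint closed discs around $a$ and $b$, disjoint from $O'$.

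The basin of $b$ is $\Sigma\setminus G^s$, and the backward basin of $a$ is $\Sigma\setminus G^u$. So the map $h$ given by the gradient flow at a large time satisfies
\begin{equation}\label{eq:h}
h(\Sigma\setminus\Delta_a)\subset N^u,\qquad h(\Sigma\setminus N^s)\subset\Delta_b.
\end{equation}
We may also assume that $h$ contracts $\Delta_b$ into its interior and that $h^{-1}$ contracts $\Delta_a$ into its interior.

\subsection{The plug}
Let $W$ be the elementary cobordism given by surgery on $\Sigma$ along the circle $\partial O$, see \cite[\S3]{Milnor}. It carries a gradient-like field with a single, hyperbolic, zero, whose stable manifold meets the incoming boundary $\Sigma$ along $\partial O$. Over $\Sigma\setminus O'$, it is a product. Its outgoing boundary is $\Sigma'\sqcup\mathbb S^2$, and the flow induces diffeomorphisms
$$\tau:\Sigma\setminus\overline O\to\Sigma'\setminus\{\text{point}\},\qquad\tau:O\to\mathbb S^2\setminus\{\text{point}\}.$$
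Each of the sets $\tau(N^u\cap O)$ and $\tau(N^s\cap O)$ misses an open disc of $\mathbb S^2$. Hence there is a diffeomorphism $\rho$ of $\mathbb S^2$ which moves the first set off the second.

Glue $W$ to a second copy of $W$, carrying the opposite vector field, by the identity of $\Sigma'$ and by $\rho$ on $\mathbb S^2$. The result $\mathcal P$ is a connected cobordism from $\Sigma$ to $\Sigma$, with a gradient-like field having two hyperbolic zeros. An orbit entering at $x\notin\overline O$ exits at $x$. An orbit entering at $x\in O$ exits at $\tau^{-1}\rho\tau(x)$ or never exits. An orbit entering on $\partial O$ never exits. Therefore
\begin{equation}\label{eq:plug}
\text{no orbit enters $\mathcal P$ in $N^u$ and exits in $N^s$.}
\end{equation}

\subsection{The nonwandering set}
Take two copies $\mathcal P_1,\mathcal P_2$ of $\mathcal P$, and glue the outgoing boundary of each to the incoming boundary of the other by $h$. Call the result $M$. It is obtained from the mapping torus of $h^2$, which is $\Sigma\times\mathbb S^1$, by replacing two balls by other compact manifolds bounded by spheres. So $\Sigma\times\mathbb S^1$ is a connected summand of $M$, and $b_1(M)\ge2g+1$.

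The union of the two tubes over $\Delta_b$ is forward invariant and lies in the basin of a hyperbolic attracting closed orbit $\gamma_b$. Likewise, the tubes over $\Delta_a$ lie in the backward basin of a repelling closed orbit $\gamma_a$. The only nonwandering points in the tubes are those of $\gamma_a\cup\gamma_b$.

Let $x\in\Int\mathcal P_1$ be outside the tubes and not a zero. Since the flow is gradient-like in $\mathcal P_1$, there is a neighborhood $U\subset\Int\mathcal P_1$ of $x$, disjoint from the tubes, to which no orbit returns after time $1$ without leaving $\mathcal P_1$. An orbit from $U$ which leaves $\mathcal P_1$ does so outside $\Delta_a$, so it enters $\mathcal P_2$ in $N^u$, by \eqref{eq:h}. If it leaves $\mathcal P_2$, it does so outside $N^s$, by \eqref{eq:plug}. It then enters $\mathcal P_1$ in $\Delta_b$, by \eqref{eq:h}, and stays in the tubes forever. Thus $x$ is wandering. The same argument applies in $\mathcal P_2$, and every orbit meets $\Int\mathcal P_1\cup\Int\mathcal P_2$. The nonwandering set therefore consists of four hyperbolic zeros, $\gamma_a$ and $\gamma_b$.

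Finally, take small solid tori around $\gamma_b$ and $\gamma_a$ with boundaries transverse to the flow. Inside the first, replace the field by a gradient-like field with one sink and one saddle. Inside the second, replace it by one with one source and one saddle. Orbits never leave the first torus and never enter the second, so no recurrence is created outside them. The nonwandering set of the new flow consists of eight hyperbolic fixed points.\qed

\end{document}
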